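\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\CPbar}{\overline{\C P^2}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\begin{abstract}
Khodorovskiy showed that the rational homology ball $B_n$ of Fintushel and Stern embeds smoothly in a neighborhood of a $(-n-1)$-sphere, in a neighborhood of a $(-4)$-sphere when $n$ is odd, and in $B_2\#\CPbar$ when $n$ is even. We give a short proof with no handle slides and no induction. The Kirby diagram of $B_n$ is the link of a point where two smooth complex curves meet with multiplicity $n$, and suitable curves are found by splitting $(1-w)^n$ into its even and odd parts.
\end{abstract}

\title[Rational Homology Balls from Tangent Curves]{Embeddings of Rational Homology Balls from Tangent Curves}
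\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS} is a surgery on smooth $4$-manifolds which exchanges two fillings of a lens space. For $n\geq 2$, let $C_n$ be the linear plumbing of $n-1$ spheres with self-intersection numbers $-n-2,-2,\dots,-2$. Its boundary $L(n^2,n-1)$ also bounds a rational homology ball $B_n$ \cite{CH}, whose definition is recalled in section~\ref{sec:bn}. Replacing $C_n$ by $B_n$ is the \textit{rational blow-down}, and the reverse replacement is the \textit{rational blow-up}.

To perform a rational blow-up one must first find a copy of $B_n$. Khodorovskiy \cite[Theorems 1.2 and 1.3]{Kh} discovered that a single embedded sphere can supply one, and even infinitely many. Write $V_k$ for the disk bundle over $S^2$ with Euler number $k$, that is, for a neighborhood of a sphere of self-intersection $k$. All embeddings below are smooth and preserve orientation.

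\begin{thm}[Khodorovskiy]
\label{thm:one}
For every $n\geq 2$, the ball $B_n$ embeds in $V_{-n-1}$.
\end{thm}

\begin{thm}[Khodorovskiy]
\label{thm:two}
The ball $B_n$ embeds in $V_{-4}$ for every odd $n\geq 3$, and in $B_2\#\CPbar$ for every even $n\geq 2$.
\end{thm}

We give a new proof of both theorems. It rests on one observation: if a smooth rational curve $\Gamma$ of self-intersection $n-1$ meets a smooth curve $\Sigma$ at only one point, with multiplicity $n$, then a neighborhood of $\Gamma$ with $\Sigma$ removed is the interior of $B_n$. For Theorem~\ref{thm:one} the two curves are $w=0$ and $w=z^n$. For Theorem~\ref{thm:two} they are
\[
\Gamma:\ w=\frac{P(z)}{Q(z)},\qquad \Sigma:\ z=w^2,\qquad\text{where}\quad (1-w)^n=P(w^2)-wQ(w^2).
\]
The earlier proofs connect a manifold containing $B_n$ to the target manifold by a sequence of handle slides, band moves or birational modifications of a $3$-fold. Here we start in a standard model of the target and write down $B_n$ inside it, so that what has to be checked is a few intersection numbers.

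In section~\ref{sec:bn} we describe $B_n$ and prove the observation above. In section~\ref{sec:earlier} we compare our construction with earlier ones; the proofs use nothing from that section. Sections~\ref{sec:one} and~\ref{sec:two} contain the proofs of the two theorems.

\section{Description of $B_n$ by tangent curves}
\label{sec:bn}

We define $B_n$ by its usual Kirby diagram \cite[Figure 2]{Kh}, \cite[\S 8.5]{GS}. This consists of two parallel unknots $U$ and $K$ with $n$ right-handed full twists between them, where $U$ is dotted and $K$ has framing $n-1$. In coordinates, let $D$ be a round ball about the origin of $\C^2=\{(x,y)\}$, and put
\[
\Delta=D\cap\{y=0\},\qquad U=\partial\Delta,\qquad
K=\{(re^{i\theta},se^{in\theta})\}\subset\partial D\quad (r,s>0).
\]
A dotted circle denotes the removal of a neighborhood of the standard disk that it bounds \cite[\S 5.4]{GS}. So if $h$ is a $2$-handle attached to $D$ along $K$ with framing $n-1$, and $\nu(\Delta)$ is a thin open tubular neighborhood of $\Delta$, then
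\begin{equation}
\label{eq:bn}
B_n=(D\cup h)\setminus\nu(\Delta).
\end{equation}

\begin{lem}
\label{lem:tangent}
Let $n\geq 2$, and let $\Gamma$ and $\Sigma$ be smooth compact complex curves in a complex surface $X$. Suppose that $\Gamma$ is a sphere with $[\Gamma]^2=n-1$, and that it meets $\Sigma$ at exactly one point, with multiplicity $n$. Then $B_n$ embeds in $X\setminus\Sigma$. Moreover, $\Gamma$ has an open neighborhood $N$ such that $N\setminus\Sigma\cong\Int B_n$.
\end{lem}

\begin{proof}
Choose holomorphic coordinates at the common point in which $\Sigma=\{y=0\}$. Then $\Gamma$ is a graph $y=x^ng(x)$ with $g(0)\neq 0$. After replacing $x$ by $xg(x)^{1/n}$, we have $\Gamma=\{y=x^n\}$. A small round ball $D$ now meets $\Sigma$ in the disk $\Delta$, and it meets $\Gamma$ in a disk with boundary $K=\{(re^{i\theta},r^ne^{in\theta})\}$.

The rest of the sphere $\Gamma$ is a disk disjoint from $\Sigma$. A thin tubular neighborhood of this disk in $X\setminus\Int D$ is a $2$-handle $h$, disjoint from $\Sigma$ and attached to $D$ along $K$. Its core, capped off inside $D$, is $\Gamma$, so its framing is $[\Gamma]^2=n-1$. By \eqref{eq:bn}, the subset $(D\cup h)\setminus\nu(\Delta)$ of $X\setminus\Sigma$ is $B_n$. For the last assertion take $N=\Int(D\cup h)$; removing $\Delta$ from $N$ gives the same manifold as removing a closed tubular neighborhood of $\Delta$.
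\end{proof}

The manifolds $V_{-k}$ are also complements of curves, by the following standard fact.

\begin{lem}
\label{lem:section}
If $\Sigma$ is a section of a $\C P^1$-bundle $X\to\C P^1$ and $[\Sigma]^2=k$, then $X\setminus\Sigma\cong\Int V_{-k}$.
\end{lem}

\begin{proof}
Give the fibers round metrics. The fiberwise antipodal map reverses the orientation of $X$, so it takes $\Sigma$ to a section $\Sigma'$ with $[\Sigma']^2=-k$. Stereographic projection from $\Sigma$ makes $X\setminus\Sigma$ a plane bundle with zero section $\Sigma'$.
\end{proof}

\section{Embeddings of $B_n$ obtained by earlier methods}
\label{sec:earlier}

The proof in \cite{Kh} attaches a $2$-handle to $B_n$ and identifies the result by repeated handle slides. Park, Park and Shin \cite{PPS} reproved both theorems using flips and divisorial contractions of complex $3$-folds, a method developed further by Park, Shin and Urz\'ua \cite{PSU}. Owens \cite{Ow} gave a simpler, topological proof. He presents $B_n$ and the targets as double covers of the $4$-ball branched along ribbon surfaces, and relates these surfaces by manipulating diagrams of links with bands. The last three papers also embed many of the more general balls $B_{p,q}$, which we do not consider.

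The closest earlier construction is that of Adaloglou and Hauber \cite{AH}, which uses mutations of almost toric fibrations and builds on work of Evans and Urz\'ua \cite{EU}. For odd $n$ they find $B_n$ in $S^2\times S^2$, disjoint from a symplectic sphere of bidegree $(2,1)$. For even $n$ they find it in $\C P^2\#\CPbar$, disjoint from a symplectic sphere in the class of a conic. Section~\ref{sec:two} uses the same ambient manifolds and the same classes for $\Sigma$, and our class $[\Gamma]$ reduces modulo $n$ to the class of their Lagrangian pinwheel. What we add is the explicit tangent curve $\Gamma$, which together with Lemma~\ref{lem:tangent} takes the place of the almost toric geometry.

Three further debts should be recorded. First, Fintushel and Stern \cite{FS,FS2} describe $B_n$ as the complement of two sections of a ruled surface, of self-intersections $n+1$ and $1-n$. Theorem~\ref{thm:one} follows from that description and Lemma~\ref{lem:section}, so our contribution is mainly the proof of Theorem~\ref{thm:two}. Second, viewing a neighborhood of a rational curve as a ball about one special point together with a $2$-handle is a familiar device in the study of cuspidal curves; see for example \cite{GoSt}. Third, the functions $P/Q$ are classical: they are Pad\'e approximants of $\sqrt z$ at $z=1$.

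\section{Proof of Theorem~\ref{thm:one}}
\label{sec:one}

\begin{proof}
Let $X$ be the $\C P^1$-bundle over $\C P^1$ obtained by gluing two copies of $\C\times\C P^1$ by
\[
z'=1/z,\qquad w'=w/z^{n-1}.
\]
Let $\Gamma$ be the section $w=0$, $w'=0$, and let $\Sigma$ be the section $w=z^n$, $w'=1/z'$. They meet only at $z=w=0$, with multiplicity $n$. The gluing shows that $\Gamma$ has normal bundle $\mathcal O(n-1)$, so $[\Gamma]^2=n-1$. The classes of two sections differ by a multiple of the fiber, whence
\[
0=([\Sigma]-[\Gamma])^2=[\Sigma]^2-2n+(n-1).
\]
Thus $[\Sigma]^2=n+1$, and Lemmas~\ref{lem:tangent} and~\ref{lem:section} give $B_n\hookrightarrow X\setminus\Sigma\cong\Int V_{-n-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}
\label{sec:two}

\begin{proof}
Put $P(z)=\sum_j\binom{n}{2j}z^j$ and $Q(z)=\sum_j\binom{n}{2j+1}z^j$, so that
\begin{equation}
\label{eq:binomial}
P(w^2)-wQ(w^2)=(1-w)^n.
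\end{equation}
These polynomials are coprime, since a common root $c^2$ would give $(1-c)^n=(1+c)^n=0$. In $\C^2$ consider the smooth curves
\[
\Gamma_0=\{P(z)-wQ(z)=0\},\qquad \Sigma_0=\{z=w^2\}.
\]
By \eqref{eq:binomial} they meet only at $(1,1)$, with multiplicity $n$. We compactify them in two ways, according to the parity of $n$.

\medskip
\noindent\textit{The case $n=2m+1$.} Here $\deg P=\deg Q=m$. Let $\Gamma$ and $\Sigma$ be the closures of the two curves in $X=\C P^1\times\C P^1$. The graph of a map $\C P^1\to\C P^1$ of degree $d$ is a sphere of self-intersection $2d$. Now $\Gamma$ is the graph of $z\mapsto P(z)/Q(z)$ over the first factor, and $\Sigma$ is the graph of $w\mapsto w^2$ over the second. Hence
\[
[\Gamma]^2=2m=n-1,\qquad [\Sigma]^2=4.
\]
The only point of $\Sigma$ outside $\C^2$ is $(\infty,\infty)$. It does not lie on $\Gamma$, because $P/Q$ is finite at $\infty$. Lemmas~\ref{lem:tangent} and~\ref{lem:section} give $B_n\hookrightarrow X\setminus\Sigma\cong\Int V_{-4}$.

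\medskip
\noindent\textit{The case $n=2m$.} Here $\deg P=m$ and $\deg Q=m-1$. Let $P(a,b)$ and $Q(a,b)$ be the homogeneous forms of these degrees. In $\C P^2=\{[z:w:u]\}$, the closure of $\Sigma_0$ is the conic $\Sigma=\{zu=w^2\}$. Blow up the point $q=[0:1:0]$, which is not on $\Sigma$, to obtain
\[
X=\{([z:w:u],[a:b])\in\C P^2\times\C P^1 : zb=ua\}.
\]
This is a $\C P^1$-bundle over the second factor. Its fiber class is $H-E$, where $H$ is the class of a line and $E$ is the exceptional class. The closure $\Gamma$ of $\Gamma_0$ in $X$ is the section
\[
[a:b]\longmapsto\big([\,aQ(a,b):P(a,b):bQ(a,b)\,],\ [a:b]\big).
\]
From $[\Gamma]\cdot H=m$ and $[\Gamma]\cdot(H-E)=1$ we get $[\Gamma]=mH-(m-1)E$, and so
\[
[\Gamma]^2=m^2-(m-1)^2=n-1.
\]
The points of $\Gamma$ outside $\C^2$ lie over $q$ or over $[n:1:0]$, and neither of these is on $\Sigma$. Lemma~\ref{lem:tangent} therefore gives $B_n\hookrightarrow X\setminus\Sigma$. Let $A\subset\C P^2\setminus\Sigma$ be the image of this copy of $B_n$ under the blow-down map.

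It remains to enclose $A$ and $q$ in a copy of $\Int B_2$. It is well known that the whole complement of a conic is such a copy, but here is a direct argument. The line $L=\{u=0\}$ has self-intersection $1$ and meets $\Sigma$ at one point, with multiplicity $2$. By Lemma~\ref{lem:tangent}, it has an open neighborhood $N\subset\C P^2$ with $N\setminus\Sigma\cong\Int B_2$. The complement of $N$ is a compact subset of $\C^2$. The automorphisms $[z:w:u]\mapsto[t^2z:tw:u]$ preserve $\Sigma$ and $L$, and as $t\to0$ they shrink this compact set to the origin, a point of $\Sigma$. Since $A$ is compact and disjoint from $\Sigma$, after moving $N$ by one of them we have $A\subset N\setminus\Sigma$. Also $q\in L\setminus\Sigma\subset N\setminus\Sigma$. Thus $B_n$ lies in the blow-up of $N\setminus\Sigma$ at $q$, which is the interior of $B_2\#\CPbar$.
\end{proof}

As noted in \cite{Kh}, the two cases cannot be merged: $V_{-4}$ is spin, whereas $B_n$ is not spin for even $n$. In the proof above, parity enters only through the degrees of $P$ and $Q$.

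In separate corollaries, Khodorovskiy also identifies the rational blow-ups of $V_{-n-1}$ and $V_{-4}$ along her embeddings with ordinary blow-ups. We have not reproved those corollaries, and we do not claim that the embeddings above are isotopic to hers.

\end{document}
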